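\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{Threshold Existence and Uniqueness for Mass Critical Hartree Minimization Problems with Steep Potential Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mass critical Hartree problem $e_\lam(N)$ with a bounded well $\lam g(x)$ in $\R^d$, $d\ge3$. Guo, Luo and Wang found a critical mass $N^*$ and a critical depth $\lam^*(N)$, and described the minimizers along subsequences $\lam_k\to\infty$. We prove that a minimizer exists at $\lam=\lam^*(N)$, which completes their classification. We then show that the limit equation, with potential $|x|^p$, has exactly one positive solution of each mass $N<N^*$ and none of mass $N\ge N^*$, for every $p>0$ and $d\ge3$. Consequently, for wells behaving like $|x|^p$ at their bottom, the positive minimizer of $e_\lam(N)$ is unique whenever $\lam\ge C(g)\lam^*(N)$, and it converges to the limit profile uniformly in $N\in(0,N^*)$. An example shows that $C(g)$ cannot be chosen independently of $g$.
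\end{abstract}

\section{Introduction}

The study of Hartree energies under a mass constraint goes back to Lieb \cite{Lieb} and Lions \cite{Lions}, who treated the Coulomb kernel. For the kernel $K(x)=|x|^{-2}$ the interaction scales like the kinetic energy, and a critical mass appears. Trapping potentials were considered in this setting in \cite{DLS}, following the work \cite{GS} on attractive condensates. Guo, Luo and Wang \cite{GLW} replaced the trap by a bounded well and studied
\[
e_\lam(N)=\inf\{E_\lam(u):u\in H^1(\R^d),\ \|u\|_2^2=N\},\qquad d\ge3,\quad\lam>0,
\]
where
\[
E_\lam(u)=T(u)+\lam\int gu^2-\frac12D(u^2),\qquad T(u)=\int|\nabla u|^2.
\]
Here $D(f,h)=\int(K*f)h$ and $D(f)=D(f,f)$, and all functions are real. The well satisfies
\begin{itemize}
\item[$(M_1)$] $g\in C^\alpha_{\rm loc}(\R^d)$ for some $\alpha\in(0,1)$, $0\le g\le1$, $g$ vanishes only at $0$, and $W:=1-g\in L^{d/2}(\R^d)$.
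\end{itemize}
Each minimizer is positive up to its sign, by the strong maximum principle.

Let $Q>0$ be a radial decreasing ground state of $-\Delta Q+Q=(K*Q^2)Q$, and put $N^*=\|Q\|_2^2$. The sharp Gagliardo--Nirenberg inequality (see \cite{MV,GLW}) reads
\begin{equation}\label{GN}
A(u):=T(u)-\frac12D(u^2)\ge\Big(1-\frac{\|u\|_2^2}{N^*}\Big)T(u),
\end{equation}
with equality at $Q$. For $0<N<N^*$ define
\begin{equation}\label{lstar}
\lam^*(N)=\inf_{\|u\|_2^2=N}\frac{A(u)}{\int Wu^2}.
\end{equation}
Theorem 1.1 of \cite{GLW} states that there is no minimizer if $N\ge N^*$. For $N<N^*$, it states that a minimizer exists if $\lam>\lam^*(N)$, that none exists if $\lam<\lam^*(N)$, and that
\begin{equation}\label{cone}
c_g(N^*-N)\le\lam^*(N)\le C_g(N^*-N)
\end{equation}
with positive constants independent of $N$. The case $\lam=\lam^*(N)$ was left open. Our first result settles it with no further assumption.

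\begin{thm}\label{T1}
Suppose $g$ satisfies $(M_1)$. Then $e_\lam(N)$ has a minimizer if and only if $0<N<N^*$ and $\lam\ge\lam^*(N)$.
\end{thm}

The linear problem behaves differently: in dimensions $3$ and $4$ it has no $L^2$ ground state at the critical depth. Binding at threshold is known for polarons and atoms \cite{FLS}. Here it comes from a comparison with the linear threshold, which is borderline for $d=3$.

The limit $\lam\to\infty$ leads to the problem
\[
e_\infty(N)=\inf\Big\{A(u)+\int|x|^pu^2:u\in\HH,\ \|u\|_2^2=N\Big\},
\]
where $\HH=\{u\in H^1(\R^d):\int|x|^pu^2<\infty\}$, and to the equation
\begin{equation}\label{lim}
-\Delta u+|x|^pu=\mu u+(K*u^2)u,\qquad 0<u\in\HH,\quad\|u\|_2^2=N,\quad\mu\in\R.
\end{equation}
As recorded in \cite{GLW}, the positive minimizer was known to be unique for small $N$, and for $N$ near $N^*$ when $d=4$ and $p\ge2$. The lack of uniqueness and nondegeneracy in general is named there as the main difficulty. Without a potential, both properties were known for $d=4$ \cite{KLR}. They were recently proved for ground states in all dimensions by Gu and Yang \cite{GY}, and for all positive solutions by Fan, Li and Zhang \cite{FLZ} and, for $d\ge4$, by Xia, Zhang and Zhang \cite{XZZ}. Those results do not cover \eqref{lim}, where both $N$ and $p$ are genuine parameters and $\mu$ is an unknown.

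\begin{thm}\label{T2}
Let $d\ge3$, $p>0$ and $N>0$. Problem \eqref{lim} has a solution if and only if $N<N^*$. In that case the solution $(U_N,\mu(N))$ is unique, $U_N$ is the only positive minimizer of $e_\infty(N)$, and $\mu(N)$ is strictly decreasing in $N$. Moreover, $U_N$ is nondegenerate:
\[
T(h)+\int\big(|x|^p-\mu(N)-K*U_N^2\big)h^2-2D(U_Nh)>0
\]
for every $h\in\HH\setminus\{0\}$ with $\int U_Nh=0$.
\end{thm}

To return to $e_\lam(N)$, we assume in addition
\begin{itemize}
\item[$(M_2)$] $g(x)=|x|^p(1+o(1))$ as $x\to0$, for some $p>0$;
\item[$(M_3)$] $\liminf_{|x|\to\infty}g(x)>0$.
\end{itemize}
Theorem 1.2 of \cite{GLW} asserts that, for fixed $N$, rescaled minimizers converge along a subsequence to some minimizer of $e_\infty(N)$. Condition $(M_3)$ is not listed there, but it is used in the proof of \cite[Lemma 3.2]{GLW}, and it cannot be omitted. Indeed, one can keep $(M_1)$ and $(M_2)$ while making $g\le e^{-j^2}$ on balls of radius $2^{-j}$ escaping to infinity. For $\lam_j=e^{j^2}$ one then has $e_{\lam_j}(N)\le C4^j=o(\lam_j^{2/(2+p)})$, which rules out that convergence by \eqref{GN}.

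\begin{thm}\label{T3}
Suppose $g$ satisfies $(M_1)$--$(M_3)$. There is $\Lambda=\Lambda(d,g)$ such that $e_\lam(N)$ has exactly one positive minimizer $u_{\lam,N}$ whenever
\[
0<N<N^*\quad\text{and}\quad\lam\ge\Lambda(N^*-N).
\]
For each of the norms of $H^1(\R^d)$ and $L^\infty(\R^d)$,
\begin{equation}\label{conv}
\frac{\big\|\lam^{-\frac d{2(2+p)}}u_{\lam,N}\big(\lam^{-\frac1{2+p}}\,\cdot\big)-U_N\big\|}{\|U_N\|}\to0\quad\text{as }\ \frac{\lam}{N^*-N}\to\infty,
\end{equation}
uniformly in $N\in(0,N^*)$.
\end{thm}

Thus no subsequence is needed, and one depth $\Lambda N^*$ gives uniqueness for all masses. The theorem also covers the collapse $N\nearrow N^*$ at any fixed depth. No symmetry or differentiability of $g$ is required. By \eqref{cone}, uniqueness holds for $\lam\ge C(g)\lam^*(N)$. It does not extend to the whole existence region, nor can $C(g)$ be replaced by a universal constant.

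\begin{prop}\label{P4}
Let $d\ge3$, $p>0$, $0<N<N^*$ and $\kappa>1$. There are $g$ satisfying $(M_1)$--$(M_3)$ and $\lam\ge\kappa\lam^*(N)$ such that $e_\lam(N)$ has at least two positive minimizers.
\end{prop}

The main new tool is a comparison principle for logarithmic derivatives (Proposition \ref{compare}), proved by sliding along dilations in the spirit of \cite{BN}. It replaces the continuation arguments of \cite{GY,FLZ}, and it rests on the positivity of a centered kernel (Lemma \ref{kernel}). A related positivity statement appears in \cite{FLZ}, with a different proof and with centering by the interaction density in place of the mass. Replacing a radial derivative by its modulus, as in Lemma \ref{null}, is an idea also used in \cite{GY,FLZ}. The use of Pohozaev identities for differences of minimizers follows \cite{GLinW}.

Section 2 proves Theorem \ref{T1}, and Section 3 proves Theorem \ref{T2}. Theorem \ref{T3} and Proposition \ref{P4} are proved in Section 4.

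\section{Existence of Minimizers at the Threshold}

We first collect some standard facts; see \cite{LL}. The form $D$ is a bounded inner product on $L^{d/(d-1)}$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|K*(uv)\|_\infty\le C\|\nabla u\|_2\|\nabla v\|_2.
\end{equation}
By density, $K*u^2$ is therefore continuous and vanishes at infinity for $u\in H^1$. The convolution of two nonnegative radial nonincreasing functions is radial and nonincreasing. If $u_n\rightharpoonup u$ in $H^1$, then
\begin{equation}\label{BL}
A(u_n)=A(u)+A(u_n-u)+o(1),
\end{equation}
because in $L^{d/(d-1)}$ we have $u(u_n-u)\to0$ strongly and $(u_n-u)^2\to0$ weakly.

Let $\dot H^1$ be the completion of $C_c^\infty$ in the norm $\|\nabla u\|_2$, and let $2^*=2d/(d-2)$. Since $W\in L^{d/2}$, the functional $\int Wu^2$ is weakly continuous on $\dot H^1$. Hence the linear threshold
\[
\lam_0=\inf_{u\in\dot H^1\setminus\{0\}}\frac{T(u)}{\int Wu^2}
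\]
is attained by some $\phi\ge0$, and $\phi=\lam_0(-\Delta)^{-1}(W\phi)$.

\begin{lem}\label{strict}
Under $(M_1)$, we have $\lam^*(N)<\lam_0$ for every $N\in(0,N^*)$.
\end{lem}

\noindent{\bf Proof.} Fix $q\in(\frac{2d}{d-1},2^*)$. Then $q>\frac d{d-2}$, since $d\ge3$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, for large $\rho$ the operator
\[
Lf=\lam_0(-\Delta)^{-1}(\one_{B_\rho^c}Wf)
\]
has norm at most $1/2$ on both $L^q$ and $L^{2^*}$. The function $\phi-L\phi=\lam_0(-\Delta)^{-1}(\one_{B_\rho}W\phi)$ lies in both spaces. The Neumann series thus gives $\phi\in L^q$. Put
\[
M(r)=\int_{B_r}\phi^2,\qquad Y(R)=\int_0^RM(r)^2r^{-3}\,dr.
\]
We have $M(r)\le C_qr^{d(1-2/q)}$, and the exponent tends to $1$ as $q\searrow\frac{2d}{d-1}$. Therefore
\begin{equation}\label{slow}
Y(R)=O(R^\eta)\quad\text{as }R\to\infty,\quad\text{for every }\eta>0.
\end{equation}

Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Set $\chi_R=\chi(\cdot/R)$ and $v=\phi\chi_R$. The equation for $\phi$ gives
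\[
T(v)-\lam_0\int Wv^2=\int\phi^2|\nabla\chi_R|^2\le CR^{-2}M(2R).
\]
Since $K(x-y)\ge\frac12\int_{\max(|x|,|y|)}^\infty r^{-3}dr$, we also have $D(v^2)\ge\frac12Y(R)$.

Suppose $\lam^*(N)\ge\lam_0$. Inserting $\sqrt Nv/\|v\|_2$ in \eqref{lstar} yields
\[
\frac N2D(v^2)\le\|v\|_2^2\Big(T(v)-\lam_0\int Wv^2\Big).
\]
As $M$ is nondecreasing, it follows that for all large $R$
\[
0<Y(R)\le CR^{-2}M(2R)^2\le C'\big(Y(4R)-Y(2R)\big).
\]
Hence $Y(4R)\ge(1+1/C')Y(R)$. Iterating this contradicts \eqref{slow}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} By \cite[Theorem 1.1]{GLW}, only the case $N<N^*$, $\lam=\lam^*:=\lam^*(N)$ remains. On the constraint set,
\[
E_{\lam^*}(u)-\lam^*N=A(u)-\lam^*\int Wu^2\ge0.
\]
So it suffices to show that \eqref{lstar} is attained.

Let $u_n$ be a minimizing sequence for \eqref{lstar}, and put $t_n=\|\nabla u_n\|_2$ and $v_n=u_n/t_n$. By \eqref{GN} and $W\le1$, the numbers $t_n$ are bounded. Along a subsequence, $t_n\to t\ge0$ and $v_n\rightharpoonup v$ in $\dot H^1$. Then
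\begin{equation}\label{quot}
1-\frac N{N^*}\le\lim_{n\to\infty}\frac{A(u_n)}{t_n^2}=\lam^*\int Wv^2,
\end{equation}
so $v\ne0$.

Suppose $t=0$. Fix $\zeta\in C_c^\infty$ and put $r_n=u_n-t_n\zeta$. Since $\|r_n\|_2^2\to N<N^*$, \eqref{GN} gives $\frac12D(r_n^2)\le T(r_n)=O(t_n^2)$. The difference $u_n^2-r_n^2=t_n^2(2v_n\zeta-\zeta^2)$ is $O(t_n^2)$ in $L^{d/(d-1)}$. The triangle inequality for $D^{1/2}$ now gives $\frac12D(u_n^2)\le T(r_n)+O(t_n^3)$. Therefore
\[
\lim_{n\to\infty}\frac{A(u_n)}{t_n^2}\ge\lim_{n\to\infty}\big(T(v_n)-T(v_n-\zeta)\big)=2\int\nabla v\cdot\nabla\zeta-T(\zeta).
\]
Letting $\zeta\to v$ in $\dot H^1$, we obtain $\lam^*\int Wv^2\ge T(v)\ge\lam_0\int Wv^2$. This contradicts Lemma \ref{strict}.

Thus $t>0$, and $u_n\rightharpoonup u=tv\ne0$ in $H^1$. By \eqref{BL}, \eqref{GN} and \eqref{quot}, we have $A(u)\le\lam^*\int Wu^2$. If $\theta^2=N/\|u\|_2^2$ were greater than $1$, then
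\[
A(\theta u)<\theta^2A(u)\le\lam^*\int W(\theta u)^2,
\]
contrary to \eqref{lstar}. Hence $\|u\|_2^2=N$, and $u$ attains \eqref{lstar}. \qed

\section{Uniqueness for the Limit Problem}

We identify radial functions with functions of $r=|x|$. Let $m\in L^1(\R^d)$ be positive, continuous, radial and nonincreasing. For $s,t>0$ define
\[
\theta_s=\frac{\int_{B_s}m}{\int m},\qquad\sigma_s=m(\one_{B_s}-\theta_s),\qquad\Gamma(s,t)=D(\sigma_s,\sigma_t).
\]
Since $\int\sigma_s=0$, every radial nonincreasing $\psi\in L^1(m\,dx)$ satisfies
\begin{equation}\label{cheb}
\int\sigma_s\psi=\int\sigma_s\big(\psi-\psi(s)\big)\ge0.
\end{equation}
Let $f\in L^1(m\,dx)$ be radial and locally absolutely continuous in $r$, with $\int mf=0$. Assume that $f$ is monotone, or that $f'$ is bounded and has bounded support. Then, for bounded $\psi$,
\begin{equation}\label{layer}
\int\psi\,mf=-\int_0^\infty f'(t)\Big(\int\psi\,\sigma_t\Big)dt.
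\end{equation}
To see this, write $f(x)-f(1)=\int_0^\infty f'(t)(\one_{\{t>1\}}-\one_{B_t}(x))\,dt$. Multiply by $m(\psi-\bar\psi)$, where $\bar\psi=\int m\psi/\int m$, and apply Fubini's theorem.

\begin{lem}\label{kernel}
For $0<s\le t$, we have $\Gamma(s,t)\ge\dfrac{\theta_s}{\theta_t}\,\Gamma(t,t)>0$.
\end{lem}

\noindent{\bf Proof.} We claim that $\psi=K*\sigma_t$ is radially nonincreasing in $B_t$. If $d=3$ or $4$, write
\[
\psi=(1-\theta_t)K*m-K*(m\one_{B_t^c}).
\]
The function $K*m$ is nonincreasing. Since $\Delta K=2(4-d)|x|^{-4}\ge0$ away from $0$, the radial function $K*(m\one_{B_t^c})$ is subharmonic in $B_t$. It is therefore nondecreasing there.

If $d\ge5$, then $K=c_d\,|x|^{-4}*|x|^{2-d}$ with $c_d>0$. We have $\int_{B_r}\sigma_t\ge0$ for every $r$. By Newton's theorem, $|x|^{2-d}*\sigma_t$ is nonincreasing, and it is nonnegative because it vanishes at infinity. Hence $\psi$ is nonincreasing, and the claim holds in every dimension.

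It follows that
\[
\frac{\Gamma(s,t)}{\theta_s}=\Big(\int m\Big)\Big(\frac{\int_{B_s}m\psi}{\int_{B_s}m}-\bar\psi\Big)
\]
is nonincreasing in $s\in(0,t]$. Finally, $\Gamma(t,t)=D(\sigma_t)>0$. \qed

\medskip
Let $c,N\ge0$ and $\mu\in\R$, with $\mu<0$ if $c=0$. A \emph{profile with parameters $(c,N,\mu)$} is a positive radial nonincreasing $w\in H^1$, with $\|w\|_2=1$ and $c\int|x|^pw^2<\infty$, which solves
\[
-\Delta w+Pw=0,\qquad P=c|x|^p-\mu-NK*w^2.
\]
The dilate $w^\tau=\tau^{d/2}w(\tau\,\cdot)$ is then a profile with parameters $(\tau^{2+p}c,N,\tau^2\mu)$. For example, $Q/\sqrt{N^*}$ is a profile with parameters $(0,N^*,-1)$.

\begin{lem}\label{ode}
Let $w$ be a profile and put $y=-w'/w$. Then $y(r)/r$ extends to a positive continuous function on $[0,\infty)$. Moreover, $y(r)/b(r)\to1$ as $r\to\infty$, where $b=\sqrt c\,r^{p/2}$ if $c>0$, and $b=\sqrt{-\mu}$ if $c=0$. In particular, $w$ and $w'$ decay exponentially.
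\end{lem}

\noindent{\bf Proof.} The function $P$ is continuous and nondecreasing, $w$ is $C^1$, and
\[
r^{d-1}w'(r)=\int_0^rt^{d-1}Pw\,dt.
\]
If $P(0)\ge0$, or if $w'(r_0)=0$ for some $r_0>0$, this formula gives $w'\ge0$ for all large $r$. That is impossible for a positive $L^2$ function. So $y>0$, and $y/r\to-P(0)/d>0$ as $r\to0$.

Next, $y'=y^2-\frac{d-1}ry-P$. Hence $z=y/b$ satisfies
\[
z'=b\big(z^2-1+o(1)+o(1)z\big)\quad\text{as }r\to\infty.
\]
Fix $\eta>0$. If $z\ge1+\eta$ at a sufficiently large radius, then $z$ blows up at a finite radius. If $z\le1-\eta$ there, then $z$ reaches zero. Both are impossible, so $z\to1$. \qed

\begin{prop}\label{compare}
Let $w_i$ be profiles with parameters $(c_i,N_i,\mu_i)$, where $c_1\ge c_2$ and $N_1\ge N_2>0$. If $c_1=c_2=0$, assume also that $\mu_1\le\mu_2$. Then $w_1/w_2$ is nonincreasing.
\end{prop}

\noindent{\bf Proof.} Let $y_i$ and $b_i$ be as in Lemma \ref{ode}. We must show that $y_1\ge y_2$. By that lemma, $y_i$ is bounded above and below by positive multiples of $r(1+r)^{\beta_i-1}$, with $\beta_1\ge\beta_2\ge0$. Hence $\tau y_1(\tau r)\ge C^{-1}\tau y_2(r)$ for all $\tau\ge1$ and $r>0$. The set
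\[
I=\{\tau\ge1:\ \tau y_1(\tau r)\ge y_2(r)\text{ for all }r>0\}
\]
is therefore nonempty, and it is closed. Suppose that $\tau_0=\min I>1$. Since $b_1$ is nondecreasing and $b_1\ge b_2$ for large $r$, there is $R>0$ such that
\begin{equation}\label{far}
\tau y_1(\tau r)>y_2(r)\quad\text{for }r\ge R,\ \ \tau\ge(1+\tau_0)/2.
\end{equation}

Put
\[
v=w_1^{\tau_0},\qquad m=vw_2,\qquad f=\frac v{w_2}-\frac{w_2}v.
\]
Then $m$ is nonincreasing and $mf=v^2-w_2^2$, so $\int mf=0$. Also $f'\le0$, and $f'<0$ on $[R,\infty)$. Integrating $\div(v\nabla w_2-w_2\nabla v)$ over $B_s$ gives
\begin{equation}\label{wron}
|\partial B_s|\,m(s)\big(\tau_0y_1(\tau_0s)-y_2(s)\big)=\int_{B_s}m\Psi,
\end{equation}
where
\[
\Psi=\tau_0^2\mu_1-\mu_2+(c_2-\tau_0^{2+p}c_1)|x|^p+(N_1-N_2)K*v^2+N_2K*(mf).
\]
Letting $s\to\infty$ shows that $\int m\Psi=0$. So the right side of \eqref{wron} equals $\int\sigma_s\Psi$.

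Every term of $\Psi$ except possibly the last is nonincreasing. By \eqref{cheb}, \eqref{layer} and Lemma \ref{kernel}, for $0<s\le R$,
\[
\int\sigma_s\Psi\ge N_2\int_0^\infty\Gamma(s,t)|f'(t)|\,dt\ge N_2\theta_s\int_R^\infty\Gamma(t,t)|f'(t)|\,dt\ge C^{-1}s^d.
\]
Thus $(\tau y_1(\tau s)-y_2(s))/s$ has a positive lower bound on $[0,R]$ when $\tau=\tau_0$. By Lemma \ref{ode} this function is continuous in $(\tau,s)$, so it stays positive on $[0,R]$ for $\tau$ near $\tau_0$. Together with \eqref{far}, this contradicts the minimality of $\tau_0$. Hence $1\in I$. \qed

\medskip
The next lemma uses the method of moving planes; compare \cite{BN,MZ}.

\begin{lem}\label{planes}
Every solution $u$ of \eqref{lim} is radial and nonincreasing.
\end{lem}

\noindent{\bf Proof.} Fix a unit vector $e$. For $t>0$ let $H_t=\{x\cdot e>t\}$, and let a bar denote reflection in $\partial H_t$. Put $\Phi=K*u^2$ and $z_t=(u-\bar u)_+\one_{H_t}\in\HH$. In $H_t$ we have $|\bar x|<|x|$ and
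\begin{equation}\label{refl}
(-\Delta+|x|^p-\mu-\bar\Phi)(u-\bar u)=(|\bar x|^p-|x|^p)\bar u+(\Phi-\bar\Phi)u.
\end{equation}
Moreover, for $x\in H_t$,
\[
(\Phi-\bar\Phi)(x)=\int_{H_t}\big(K(x-y)-K(\bar x-y)\big)(u^2-\bar u^2)(y)\,dy\le2K*(uz_t)(x).
\]
Test \eqref{refl} with $z_t$, and use the Cauchy--Schwarz inequality in the form $D(uz_t)\le\int\Phi z_t^2$. This gives
\[
T(z_t)+\int|x|^pz_t^2\le C_0\int z_t^2,\qquad C_0=|\mu|+3\|\Phi\|_\infty.
\]
With $R=C_0^{1/p}$, Sobolev's inequality yields
\[
T(z_t)\le C_0\int_{B_R}z_t^2\le C\,|\{z_t>0\}\cap B_R|^{2/d}\,T(z_t).
\]
So $z_t=0$ whenever this measure is small enough, and in particular for $t\ge R$.

If $z_t=0$, the right side of \eqref{refl} is negative, and the strong maximum principle gives $u<\bar u$ in $H_t$. Then $|\{z_{t'}>0\}\cap B_R|\to0$ as $t'\to t$. The set $\{t>0:z_t=0\}$ is therefore nonempty, open and closed, so it equals $(0,\infty)$. As $e$ is arbitrary, $u(x)\le u(x')$ whenever $|x|>|x'|$. The lemma follows by continuity. \qed

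\medskip
We now choose a normalization which remains meaningful at $N=0$ and $N=N^*$. For $0\le N\le N^*$, a potential $V\ge0$ and $\|w\|_2=1$, put
\[
\delta=1-\frac N{N^*},\qquad G(w)=T(w)-\frac{N^*}2D(w^2)\ge0,
\]
and
\begin{equation}\label{norm}
\E_{N,V}(w)=T(w)+\delta\int Vw^2-\frac N2D(w^2)=\delta\Big(T(w)+\int Vw^2\Big)+(1-\delta)G(w).
\end{equation}
We write $\E_N$ when $V=|x|^p$. Its domain is the $L^2$ unit sphere in $X_N$, where $X_N=\HH$ for $N<N^*$, and $X_{N^*}=H^1$. For $0<N<N^*$, the substitution
\begin{equation}\label{scale}
u=\sqrt N\,w^\tau,\qquad\tau=\delta^{-1/(2+p)},
\end{equation}
turns $e_\infty(N)$ into the minimization of $\E_N$.

Let $v$ and $\tilde v$ have unit $L^2$ norm, and let $v$ solve $-\Delta v+Pv=0$ with $P=\delta V-\mu-NK*v^2$. Expanding the energy gives
\begin{equation}\label{expand}
\E_{N,V}(\tilde v)-\E_{N,V}(v)=T(\tilde v-v)+\int P(\tilde v-v)^2-\frac N2D(\tilde v^2-v^2).
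\end{equation}
If $w$ minimizes $\E_N$, take $\tilde v=(w+th)/\|w+th\|_2$ and let $t\to0$. We obtain
\begin{equation}\label{q}
q(h):=T(h)+\int Ph^2-2ND(wh)\ge0\quad\text{for }h\in X_N,\ \int wh=0.
\end{equation}

\begin{lem}\label{null}
Let $0\le N\le N^*$, and let $w$ be a profile with parameters $(\delta,N,\mu)$ which minimizes $\E_N$. Suppose $h\in X_N$ satisfies $\int wh=0$, $q(h)=0$ and
\begin{equation}\label{orth}
\int wh\,\nabla|x|^p=0,\qquad\int|x|^pwh=0.
\end{equation}
Then $h=0$.
\end{lem}

\noindent{\bf Proof.} For $k=wf\in X_N$ we have the ground state representation
\[
T(k)+\int Pk^2=\int w^2|\nabla f|^2.
\]
It extends from $C_c^\infty$ by density, since $w\nabla f=\nabla k+yk\,x/|x|$ and $y^2\le C(1+\delta|x|^p)$. This settles the case $N=0$, so let $N>0$.

We first show that $h$ is radial. By \eqref{q}, the zeros of $q$ orthogonal to $w$ form a linear space, and it is invariant under reflections. Fix a unit vector $e$, and let a bar denote reflection in $e^\perp$. Then $k=h-\bar h$ satisfies $q(k)=0$. With $H=\{x\cdot e>0\}$,
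\[
D(wk)=2\int_H\int_H\big(K(x-y)-K(\bar x-y)\big)(wk)(x)(wk)(y)\,dx\,dy,
\]
and the kernel here is positive. If $k$ changed sign in $H$, the odd function $|k|\operatorname{sgn}(x\cdot e)$ would make $q$ negative, contrary to \eqref{q}. So $k$ has one sign in $H$. By \eqref{orth}, $\int_Hwk\,\partial_e|x|^p=0$, and hence $k=0$. As $e$ is arbitrary, $h$ is radial.

Now use the kernel $\Gamma$ for $m=w^2$, and put
\[
B(\phi)=\int_0^\infty\!\!\int_0^\infty\Gamma(s,t)\phi(s)\phi(t)\,ds\,dt,\qquad\|\phi\|_w^2=\int w^2\phi(|x|)^2\,dx.
\]
Let $\phi$ be bounded with bounded support, and let $f$ be its primitive with $\int w^2f=0$. Applying \eqref{layer} twice gives $D(w^2f)=B(\phi)$. Thus
\begin{equation}\label{radq}
q(wf)=\|f'\|_w^2-2NB(f').
\end{equation}
By \eqref{q}, Lemma \ref{kernel} and monotone convergence, $2NB(|\phi|)\le\|\phi\|_w^2$ for every measurable $\phi$. So $B$ is continuous in the norm $\|\cdot\|_w$. By density, \eqref{radq} holds for all radial $wf\in X_N$ orthogonal to $w$.

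For $f=h/w$ we obtain $2NB(|f'|)\le\|f'\|_w^2=2NB(f')$. Since $\Gamma>0$, the derivative $f'$ has one sign. As $f$ is monotone with $\int w^2f=0$, there is $r_0>0$ such that $(|x|^p-r_0^p)f$ has one sign. Its integral against $w^2$ vanishes by \eqref{orth}, so $f=0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} For $N<N^*$, \eqref{GN} and the compact embedding $\HH\subset L^2$ give a positive minimizer of $e_\infty(N)$, which solves \eqref{lim}. If $u$ is any solution of \eqref{lim}, then $u/\sqrt N$ is a profile with parameters $(1,N,\mu)$, by Lemma \ref{planes}. Given two solutions of the same mass, apply Proposition \ref{compare} in both orders. Their ratio is constant, so they coincide.

Suppose there is a solution with $N\ge N^*$, and let $y_1$ be the function of Lemma \ref{ode} for its profile. Compare it with $(Q/\sqrt{N^*})^\tau$. Proposition \ref{compare} gives $y_1(1)\ge-\tau Q'(\tau)/Q(\tau)$ for every $\tau>0$. The right side tends to infinity with $\tau$, a contradiction.

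Next let $N_1>N_2$, and let $w_i=U_{N_i}/\sqrt{N_i}$. Define $m,f,\Psi$ as in the proof of Proposition \ref{compare}, with $\tau_0$ replaced by $1$. Then $f$ is nonincreasing, and $\int m\Psi=0$ reads
\[
\big(\mu(N_2)-\mu(N_1)\big)\int m=(N_1-N_2)D(m,w_1^2)+N_2\int(K*m)\,mf.
\]
The last integral is nonnegative by \eqref{cheb} and \eqref{layer}. Hence $\mu(N_1)<\mu(N_2)$.

It remains to prove nondegeneracy. By \eqref{scale}, we may work with the minimizer $w$ of $\E_N$. Suppose $\int wh=0$ and $q(h)=0$. Put $\xi_t=(w+th)/\|w+th\|_2$ and
\[
F(t,\tau,z)=\E_N\big((\xi_t(\cdot-z))^\tau\big)=\tau^2\Big(T(\xi_t)-\frac N2D(\xi_t^2)\Big)+\delta\tau^{-p}\int|x+z|^p\xi_t^2.
\]
The derivatives of $|x|^p$ of order at most two are bounded by $C(|x|^{-2}+|x|^p)$. By Hardy's inequality and density, $F$ is therefore $C^2$. It has a minimum at $(0,1,0)$, where $F_t=0$ and $F_{tt}=2q(h)=0$. Since the Hessian there is nonnegative, the mixed derivatives vanish:
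\[
0=\nabla_zF_t=2\delta\int wh\,\nabla|x|^p,\qquad0=F_{t\tau}=-2(2+p)\delta\int|x|^pwh.
\]
Lemma \ref{null} gives $h=0$. \qed

\section{Limit Behavior and Uniqueness of Minimizers}

Assume $(M_1)$--$(M_3)$. For $0<N<N^*$ put
\[
\eps=(\delta/\lam)^{\frac1{2+p}},\qquad V_\eps(x)=\eps^{-p}g(\eps x),\qquad V_0(x)=|x|^p.
\]
Then $\eps\to0$ exactly when $\lam/(N^*-N)\to\infty$. For $u=\sqrt N\,v^{1/\eps}$ we have $E_\lam(u)=N\eps^{-2}\E_{N,V_\eps}(v)$. The assumptions on $g$ give
\begin{equation}\label{Veps}
C^{-1}\min(|x|^p,\eps^{-p})\le V_\eps\le C|x|^p,\qquad V_\eps\to|x|^p\ \text{ locally uniformly as }\eps\to0.
\end{equation}

For $0\le N<N^*$ let $w_N$ be the unique positive minimizer of $\E_N$. For $N=0$ this is the ground state of $-\Delta+|x|^p$. Let $w_{N^*}$ be the unique dilate of $Q/\sqrt{N^*}$ which minimizes
\[
J(w)=T(w)+\int|x|^pw^2
\]
among these dilates. Each $w_N$ is a profile as in Lemma \ref{null}. We write $\mu$ and $P$ for its multiplier and potential.

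We also need to know the nonnegative radial nonincreasing $v$ with $\|v\|_2=1$ and $G(v)=0$. Such a $v$ minimizes $G$, so it is a profile with parameters $(0,N^*,-T(v))$. Dilate it so that $T(v)=1$, and apply Proposition \ref{compare} in both orders. This shows that $v$ is a dilate of $Q/\sqrt{N^*}$, which recovers the uniqueness of ground states in \cite{GY}.

\begin{lem}\label{limit}
Let $N_n\in(0,N^*)$, $N_n\to N\in[0,N^*]$ and $0\le\eps_n\to0$. Put $\delta_n=1-N_n/N^*$, $V_n=V_{\eps_n}$ and $\E^n=\E_{N_n,V_n}$. Let $v_n$ be a positive minimizer of $\E^n$, with multiplier $\mu_n$, and put $P_n=\delta_nV_n-\mu_n-N_nK*v_n^2$. Then $v_n\to w_N$ in $H^1\cap L^\infty$, and $P_n\to P$ locally uniformly. Moreover, there are $\gamma,R,C>0$ such that, for large $n$,
\begin{equation}\label{tail}
P_n\ge2\gamma^2\ \text{ in }B_R^c,\qquad\int e^{2\gamma|x|}\big(v_n^2+|\nabla v_n|^2\big)\le C.
\end{equation}
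\end{lem}

\noindent{\bf Proof.} Since $G(w_{N^*})=0$, using $w_{N^*}$ as a trial function in \eqref{norm} gives
\begin{equation}\label{bound}
T(v_n)+\int V_nv_n^2+\frac{1-\delta_n}{\delta_n}G(v_n)\le J(w_{N^*})+o(1).
\end{equation}
By \eqref{Veps}, $v_n$ is bounded in $H^1$ and $v_n^2$ is tight. Along a subsequence, $v_n\to v\ge0$ weakly in $H^1$ and strongly in $L^2\cap L^{2d/(d-1)}$. In particular, $\|v\|_2=1$ and $D(v_n^2)\to D(v^2)$.

If $N<N^*$, lower semicontinuity gives
\[
\E_N(v)\le\liminf\E^n(v_n)\le\limsup\E^n(v_n)\le\lim\E^n(w_N)=\E_N(w_N).
\]
Hence $v=w_N$ and $T(v_n)\to T(v)$.

If $N=N^*$, then \eqref{bound} gives $G(v_n)\to0$. Thus $G(v)=0$ and $T(v_n)\to T(v)$, and also $J(v)\le J(w_{N^*})$. By the P\'olya--Szeg\H{o} and Riesz inequalities, the symmetric decreasing rearrangement $v^*$ satisfies $G(v^*)=0$. So $v^*$ is a dilate of $Q/\sqrt{N^*}$, and
\[
J(w_{N^*})\le J(v^*)\le J(v)\le J(w_{N^*}).
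\]
Since $|x|^p$ is strictly increasing, equality forces $v=v^*=w_{N^*}$.

In both cases the limit is determined, so the whole sequence converges in $H^1$. Also $\E^n(v_n)\to\E_N(w_N)$, and hence
\[
\mu_n=\E^n(v_n)-\frac{N_n}2D(v_n^2)\to\mu.
\]
By \eqref{hardy}, $K*v_n^2\to K*w_N^2$ uniformly. So $P_n\to P$ locally uniformly, and $P_n\ge-C$. The first bound in \eqref{tail} follows from \eqref{Veps} if $N<N^*$. If $N=N^*$, it follows from $\mu<0$ and the decay of $K*w_N^2$.

Test the equation for $v_n$ with $e^{2\zeta}v_n$, where $\zeta=\gamma\min(|x|,k)$. This gives
\[
T(e^\zeta v_n)+\int(P_n-|\nabla\zeta|^2)e^{2\zeta}v_n^2=0.
\]
Thus $e^\zeta v_n$ is bounded in $H^1$ independently of $n$ and $k$, which proves the second bound in \eqref{tail}.

Finally, $-\Delta v_n\le Cv_n$, so $v_n(x)\le C\|v_n\|_{L^2(B_1(x))}\le Ce^{-\gamma|x|}$. Then $\Delta v_n$ is locally uniformly bounded, and interior estimates give uniform convergence. \qed

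\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Minimizers exist for large $\Lambda$, by \eqref{cone}. Suppose uniqueness fails for every $\Lambda$. Then there are $N_n\to N\in[0,N^*]$ and $0<\eps_n\to0$ such that $\E^n$ has positive minimizers $v_n\ne\tilde v_n$. Lemma \ref{limit} applies to both sequences. Put
\[
w=w_N,\qquad a_n=\frac{v_n+\tilde v_n}2,\qquad h_n=\frac{\tilde v_n-v_n}{\|\tilde v_n-v_n\|_{H^1}}.
\]
The two minimizers have equal mass and equal energy. By \eqref{expand},
\begin{equation}\label{diff}
\int a_nh_n=0,\qquad T(h_n)+\int P_nh_n^2=2N_nD(a_nh_n).
\end{equation}
Along a subsequence, $h_n\to h$ weakly in $H^1$, strongly in $L^2_{\rm loc}$ and almost everywhere. Since $a_n\to w$ in $H^1$, we have $a_nh_n\to wh$ in $L^1\cap L^{d/(d-1)}$.

If $h=0$, then \eqref{tail} and \eqref{diff} give $\|h_n\|_{H^1}\to0$, which is absurd. So $h\ne0$ and $\int wh=0$. Applying Fatou's lemma in $B_R^c$ to \eqref{diff} shows that $h\in X_N$ and $q(h)\le0$. By \eqref{q}, $q(h)=0$.

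We next verify \eqref{orth}. Let $v$ be either $v_n$ or $\tilde v_n$. The potential $V_n$ is bounded, and $x\cdot\nabla v\in L^2$ by \eqref{tail}. We may therefore differentiate $\E^n(v(\cdot+z))$ at $z=0$ and $\E^n(v^\tau)$ at $\tau=1$, with all derivatives falling on $v$. This yields
\[
\int V_n\nabla(v^2)=0,\qquad2\E^n(v)=\delta_n\int V_n\big(2v^2-\div(xv^2)\big).
\]
Subtract the identities for the two minimizers. Since their energies agree and $\delta_n>0$, we obtain
\[
\int V_n\nabla(a_nh_n)=0,\qquad\int V_n\big(2a_nh_n-\div(xa_nh_n)\big)=0.
\]
By \eqref{Veps} and \eqref{tail}, the functions $(1+|x|)V_na_n$ and $(1+|x|)V_n\nabla a_n$ converge strongly in $L^2$. So we may pass to the limit and then integrate by parts, which gives
\[
\int wh\,\nabla|x|^p=0,\qquad(2+p)\int|x|^pwh=0.
\]
Lemma \ref{null} now gives $h=0$, a contradiction. This proves uniqueness.

For \eqref{conv}, take any sequence with $\eps_n\to0$, and pass to a subsequence with $N_n\to N\in[0,N^*]$. By Lemma \ref{limit}, the minimizer $v_n$ converges to $w_N$ in $H^1\cap L^\infty$. So does $w_{N_n}$, by the same lemma with $\eps_n=0$. Hence the relative errors between $v_n$ and $w_{N_n}$ tend to zero in the norms $\|\cdot\|_2$, $\|\nabla\cdot\|_2$ and $\|\cdot\|_\infty$. Each of these errors is invariant under the map \eqref{scale}. That map sends $v_n$ and $w_{N_n}$ to the two functions compared in \eqref{conv}. \qed

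\medskip
\noindent{\bf Proof of Proposition \ref{P4}.} Choose radial functions $\chi,\eta\in C_c^\infty(B_1)$ with $0\le\chi\le\frac12$, $\chi\not\equiv0$, $0\le\eta\le1$, and $\eta=1$ near $0$. Let $\ell\in(0,\infty)$ be the infimum \eqref{lstar} with $\chi$ in place of $W$, and fix $\lam=\kappa\ell$. Put
\[
F(u)=A(u)-\lam\int\chi u^2,\qquad F_0=\inf_{\|u\|_2^2=N}F(u)\in(-\infty,0).
\]
For $L>3$ the even function
\[
g_L(x)=1-\chi(x-Le_1)-\chi(x+Le_1)-(1-|x|^p)\eta(Lx)
\]
satisfies $(M_1)$--$(M_3)$, and its threshold is at most $\ell$. Hence $\lam\ge\kappa\lam^*(N)$, and a positive minimizer $u_L$ exists. It satisfies $E_\lam(u_L)-\lam N\le F_0$, so it is bounded in $H^1$ by \eqref{GN}.

Suppose $u_L$ is the only positive minimizer along a sequence $L\to\infty$. Then $u_L$ is even. Along a subsequence, $u_L(\cdot+Le_1)\rightharpoonup v$ and $u_L(\cdot-Le_1)\rightharpoonup v(-\,\cdot)$ in $H^1$. Split off these two limits by applying \eqref{BL} twice, and use \eqref{GN} for the remainder. We obtain
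\[
2\|v\|_2^2\le N,\qquad\liminf A(u_L)\ge2A(v).
\]
The central well contributes at most $C|B_{1/L}|^{2/d}\|u_L\|_{2^*}^2\to0$ to the energy. Therefore $2F(v)\le F_0<0$, and in particular $v\ne0$. With $\theta^2=N/\|v\|_2^2\ge2$, we get
\[
F_0\le F(\theta v)<\theta^2F(v)\le2F(v)\le F_0,
\]
a contradiction. So there are at least two positive minimizers for all large $L$. \qed

\end{document}
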